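\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\FF}{\mathbf{F}}
\begin{document}

\title{A convergent particle form of fluctuating hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from a least-squares interpolant, we construct a dynamics of fluid particles with a general equation of state, independent shear and bulk viscosities, heat conduction and thermal noise. It conserves mass, momentum and energy, has torque-free forces, obeys the second law and leaves the Einstein distribution invariant. We prove that it converges to smooth solutions of the compressible Navier-Stokes-Fourier equations, to any prescribed order and with a bounded number of neighbors per particle. We also prove that its fluctuations of mass, momentum and energy converge to those of the Landau-Lifshitz theory, linearized about the given nonequilibrium flow. For $N$ particles in $d$ dimensions it suffices that each particle represent $N^{\sigma}$ molecules, with $\sigma>2/d$.
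\end{abstract}

\maketitle

\section{Introduction}

Smoothed Particle Hydrodynamics (SPH) \cite{SPH} and Dissipative Particle Dynamics (DPD) \cite{DPD} represent a fluid by particles with short-range interactions. Romero-Roch\'{\i}n and Rub\'{\i} \cite{RR} traced both methods to an integral form of the conservation laws, built on an interpolant of the gradient. Their scheme conserves mass, momentum and energy, is accurate to second order in the range $r_0$ of the weighting function, and accommodates two viscosities, heat conduction and hydrodynamic noise. Its continuum limit, however, is argued only term by term. Later models added the second law and an exact equilibrium distribution \cite{ESO,Voronoi,SDPD}. Whether the \emph{solutions} of such a model approach a prescribed flow, with the right fluctuations, is a separate question. The convergence theorems that we know for particle methods of this kind \cite{Oel,DGP,FW,GSW,GMN,CO} concern barotropic fluids and do not treat thermal fluctuations.

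In this article we give a model for which the question can be answered. It has the exact thermodynamic properties just mentioned. It converges to smooth viscous, heat-conducting flows at any chosen order, while the ratio of $r_0$ to the particle spacing stays \emph{fixed}. Its fluctuations converge to those of the full Landau-Lifshitz equations \cite{LL} about the flow, which may be far from equilibrium. The noise is part of the nonlinear dynamics, so the linear theory of fluctuations is a conclusion and not an input.

Two observations lead to the proof. On a smoothly deformed lattice every particle expression is a smooth function of the spacing. Accuracy against test functions, which is compatible with conservation, then implies pointwise accuracy. In addition, if the friction acts on the residuals of the interpolant as well as on its gradient, it controls all relative motions of neighbors. It then preserves the lattice order against both truncation errors and noise.

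The model and its exact properties occupy section II. In section III we state and prove the two limit theorems, and compare them with earlier work. Section IV discusses their scope.

\section{Fluid particles from an integral interpolant}

\subsection{An interpolant of arbitrary order}

We take a periodic box of unit volume in $d\ge2$ dimensions. It contains $N$ particles of mass $m=1/N$, with positions $x_i$, velocities $v_i$ and specific entropies $s_i$. The whole state is denoted by $z$, and $r_{ij}=|x_i-x_j|$.

Fix an integer $k\ge2$, a range $r_0<1/8$, and a smooth function $w$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Given values $f_j$ and a point $r$, let $p_r[f]$ be the polynomial of degree at most $k$ that minimizes
\begin{equation}
\sum_j w(|x_j-r|/r_0)^2\,|f_j-p(x_j)|^2 .
\end{equation}
This is the moving least-squares fit \cite{LS}. We call $M(r)$ its normal matrix in the monomials of $(x-r)/r_0$, and write $p_r[f](r)=\sum_j\phi_j(r)f_j$. The specific volume of a particle, the gradient, and the residuals are defined by
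\begin{equation}
\tau_i=\frac1m\int\phi_i(r)\,dr,\qquad
G_if=\nabla p_{x_i}[f](x_i),\qquad
\mathcal R_{ij}f=\frac{w(r_{ij}/r_0)}{r_0}\big(f_j-p_{x_i}[f](x_j)\big).
\end{equation}

\subsection{Constitutive relations and equations of motion}

The fluid is specified by a specific energy $e(\tau,s)$, with $T=\partial_se$ and $P=-\partial_\tau e$, and by viscosities $\eta,\zeta$ and a conductivity $\kappa$ that depend on $(\tau,s)$. We assume that $e,\eta,\sqrt\zeta,\kappa$ are smooth near a closed rectangle $I_\tau\times I_s$, on which $T,\partial_sT,\eta,\kappa$ are positive. The bulk viscosity may be zero, and no sign is required of the compressibility. The flow to be approximated takes its values in the interior of the rectangle.

The total energy and entropy are
\begin{equation}
H=m\sum_iE_i,\qquad E_i=\tfrac12|v_i|^2+e(\tau_i,s_i),\qquad S=m\sum_is_i .
\end{equation}
The reversible motion is the Hamiltonian vector field $\sigma_0$, given by
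\begin{equation}
\dot x_j=v_j,\qquad \dot v_j=\sum_iP_i\frac{\partial\tau_i}{\partial x_j},\qquad \dot s_j=0 .
\end{equation}

For the irreversible motion we attach to each particle $i$ a set of \emph{modes}, labelled by $a$. Let $\Gamma^\circ$ denote the symmetric traceless part of a tensor $\Gamma$. The viscous modes correspond to the scalar components $\ell_a(v)=\sum_j\ell_{aj}\cdot v_j$, in orthonormal bases, of
\begin{equation}
\sqrt{m\tau_i}\,\Big(\sqrt{2\eta_i}\,(G_iv)^\circ,\ \sqrt{\zeta_i}\,\mathrm{tr}\,G_iv,\ \sqrt{\eta_i}\,(\mathcal R_{ij}v)_j\Big).
\end{equation}
The thermal modes correspond to the components $n_a(f)=\sum_jn_{aj}f_j$ of $\sqrt{m\tau_i\kappa_i}\,\big(G_if,(\mathcal R_{ij}f)_j\big)$. Each mode defines a vector field $\sigma_a$ that leaves the positions fixed and has components
\begin{equation}
\begin{array}{lll}
m\,\delta v_j=-\sqrt{T_i}\,\ell_{aj},\quad & mT_j\,\delta s_j=\sqrt{T_i}\,\ell_a(v)\,\delta_{ij}\quad & \text{(viscous)},\\[3pt]
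m\,\delta v_j=0, & mT_j\,\delta s_j=T_i\,n_{aj} & \text{(thermal)}.
\end{array}\label{modes}
\end{equation}
Let $\varepsilon\ge0$ be Boltzmann's constant in our units, and let $B_a$ be independent Wiener processes. The equation of motion, in Stratonovich form, is
\begin{equation}
dz=\sigma_0\,dt+\sum_a\sigma_a\Big[\big(\sigma_a\cdot\nabla S+\varepsilon\,\nabla\cdot\sigma_a\big)dt+\sqrt{2\varepsilon}\circ dB_a\Big],\label{model}
\end{equation}
where $\nabla$ refers to the coordinates $(x,v,s)$. This is the GENERIC form \cite{GO}, and the way in which stress and heat flux enter (\ref{modes}) follows Ref.~\cite{ESO}.

Three cutoffs make these definitions smooth for every configuration.
\begin{enumerate}
\item The functions $\phi_j(r)$ and the modes of particle $i$ are multiplied by a smooth function of $\det M$, evaluated at $r$ and at $x_i$ respectively. It equals $0$ below $M_0/2$ and $1$ above a constant $M_0>0$.
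\item The volume $\tau_i$ is passed through a smooth map into $I_\tau$, which is the identity near the values taken by the flow.
\item The modes of particle $i$ are multiplied by $\prod_j[1-w(r_{ij}/2r_0)\,c_0(s_j)]$. Here $c_0$ is smooth, vanishes near the values taken by the flow, and equals $1$ outside the interior of $I_s$.
\end{enumerate}
We shall see that, with overwhelming probability, none of them ever acts.

\subsection{Conservation laws and equilibrium}

\emph{(I) For any initial state with all $s_i\in I_s$, Eq.~(\ref{model}) has a unique solution for all times. It is Galilean invariant and conserves mass, momentum and energy along every path. The forces split into local groups with zero resultant and zero torque. For $\varepsilon=0$ the entropy does not decrease. For $\varepsilon>0$ the Einstein distributions
\begin{equation}
e^{S/\varepsilon}\,F\Big(H,\,m\sum_iv_i\Big)\,dz,\qquad s_i\in I_s,\label{einstein}
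\end{equation}
are invariant for every smooth $F\ge0$ of compact support.}

To see this, note that $\tau_i$ and $\det M$ are unchanged by rigid motions of the particles involved. Hence the forces $mP_i\,\partial\tau_i/\partial x_j$, for fixed $i$, have no resultant and no torque. The fit reproduces affine functions, so each $\ell_a$ vanishes on rigid velocity fields. This gives the same property for the forces $\ell_{aj}$, and also Galilean invariance. Since $n_a$ vanishes on constants, (\ref{modes}) gives $\sigma_a\cdot\nabla H=0$. The conservation laws follow from the chain rule.

The $s_j$ component of every vector field vanishes outside the interior of $I_s$. The motion is therefore confined to a compact set on which the coefficients are smooth, and it exists for all times. For $\varepsilon=0$ we have $\dot S=\sum_a(\sigma_a\cdot\nabla S)^2$. For $\varepsilon>0$ the generator is
\begin{equation}
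\mathcal Lf=\sigma_0\cdot\nabla f+\varepsilon\,e^{-S/\varepsilon}\sum_a\nabla\cdot\big(e^{S/\varepsilon}\sigma_a\,\sigma_a\cdot\nabla f\big).\label{gen}
\end{equation}
The field $\sigma_0$ has no divergence and preserves $S$. Integration by parts, which leaves no boundary terms, shows that the first term is antisymmetric and the second symmetric with respect to (\ref{einstein}). Thus $\mathcal Lf$ has zero mean for all smooth $f$. The evolution preserves smooth functions, so (\ref{einstein}) is invariant.

\section{The continuum limit}

\subsection{Flow and fluctuations}

The conserved densities $\WW=(\rho,\rho u,\rho E)$ of the continuous fluid obey
\begin{equation}
\partial_t\WW+\nabla\cdot\FF=0,\qquad
\FF=\big(\rho u,\ \rho u\otimes u+P\mathbf 1-\Pi,\ (\rho E+P)u-\Pi\cdot u-\kappa\nabla T\big),\label{nsf}
\end{equation}
with $\Pi=2\eta(\nabla u)^\circ+\zeta(\nabla\cdot u)\mathbf 1$. We fix any smooth solution of unit mass on a time interval $[0,t_f]$. Its fluctuations, in units of $\sqrt\varepsilon$, are described in the theory of Landau and Lifshitz by
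\begin{equation}
\partial_t\,\delta\WW+\nabla\cdot(\FF'\,\delta\WW)=\nabla\cdot\big(0,\ \Pi^R,\ \Pi^R\cdot u-j^R\big),\qquad \delta\WW(0)=0.\label{ll}
\end{equation}
Here $\FF'$ is the linearization about the flow, and $\Pi^R$ and $j^R$ are the usual independent Gaussian white noises.

The meaning of (\ref{ll}) is as follows. Given a time $t_1$ and a smooth test function $\Psi=(\psi_0,\psi,\chi)$, extend $\Psi$ to $t<t_1$ by the adjoint equation
\begin{equation}
\int\big(\partial_t\Psi\cdot\delta\WW+\nabla\Psi:\FF'\,\delta\WW\big)\,dr=0\quad\text{for all smooth }\delta\WW.\label{adj}
\end{equation}
In the variables $(\delta\rho,\delta u,\delta T)$ the linearized system is a transport equation coupled, by first-order terms, to a strongly parabolic system. Its adjoint has the same structure. Such linear systems have unique smooth solutions for smooth coefficients and data \cite{VK}. The variables $\int\Psi\cdot\delta\WW(t_1)\,dr$ are then jointly Gaussian, with zero mean and variance
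\begin{equation}
2\int_0^{t_1}\!dt\int dr\,\Big\{T\big[2\eta|\Gamma^\circ|^2+\zeta(\mathrm{tr}\,\Gamma)^2\big]+\kappa T^2|\nabla\chi|^2\Big\},\qquad\Gamma=\nabla\psi+u\otimes\nabla\chi.\label{var}
\end{equation}
Covariances follow by polarization, with $\Psi=0$ for $t>t_1$.

Let $X(t,y)$ be a Lagrangian map of the flow, with $X-y$ periodic, $\partial_tX=u(t,X)$ and $\rho(t,X)\det\nabla X=1$. Such a map exists at $t=0$ by Moser's theorem \cite{Moser}, and the flow propagates it. We label the particles by the sites $y_i$ of a cubic lattice of spacing $h$, with $1/h$ an integer, so that $m=h^d$. Particle $i$ starts at $X(0,y_i)$, with the velocity and specific energy of the flow at that point. We set
\begin{equation}
r_0=\lambda h,\qquad \mu=\varepsilon/m .
\end{equation}
In units where the gas constant is one, $1/\mu$ is the number of molecules per particle. We assume that, for a fixed $0<\omega\le1$,
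\begin{equation}
\mu\le h^{2+\omega}.\label{regime}
\end{equation}
That is, the thermal velocity of a particle is small compared with $h$, which is the order of the velocity difference between neighbors.

Let $\lambda$ be fixed and large enough, and then $M_0$ fixed and small enough, depending only on $k$, $d$ and the bounds of $\nabla X$ and its inverse. Throughout, $C$ and $c$ are positive constants independent of $h$ and $\mu$. For small $h$ the following two statements hold.

\emph{(II) With the fields of the flow evaluated at $X(t,y_i)$,
\begin{equation}
\sup_{t\le t_f}\EE\ m\sum_i\Big(|x_i-X|^2+|v_i-u|^2+|\tau_i-1/\rho|^2+|T_i-T|^2\Big)\le C\,(h^{2k}+\mu).\label{lln}
\end{equation}
There is an exceptional event, of probability at most $C_p\mu^p$ for every $p$, outside which the following holds for all $i$ and all $t\le t_f$. Each difference in (\ref{lln}) is at most $Ch^{1+\omega/4}$, no cutoff acts, and each particle interacts with at most $C$ others.}

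\emph{(III) Let $\varepsilon>0$, and let $O=m\sum_i\Psi(x_i)\cdot(1,v_i,E_i)$ at time $t_1$. For any finite set of times and test functions, the variables $\varepsilon^{-1/2}(O-\EE O)$ converge jointly in law, as $h\to0$, to the variables $\int\Psi\cdot\delta\WW(t_1)\,dr$ of (\ref{ll}). More precisely, they lie within $Ch^{\omega/4}$, in root mean square, of centered jointly Gaussian variables whose covariances are given by (\ref{var}) up to $O(h^k)$. Moreover,
\begin{equation}
\Big|\EE O-\int\Psi\cdot\WW(t_1)\,dr\Big|\le C\,(h^k+\mu/h).\label{bias}
\end{equation}}

In particular, the fluctuations may be measured from the continuum flow itself when $h^{2k}\ll\varepsilon\ll h^{2d+2}$. The next five subsections contain the proofs.

\subsection{Conservation form on the lattice of labels}

We use as coordinates $x$ and $U=(v,E)$, regarded as functions of the label. We write $\langle f,g\rangle=m\sum_if_i\cdot g_i$ and $\|f\|^2=\langle f,f\rangle$. Let $Df$ be the array of differences
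\begin{equation}
D_lf(y)=h^{-1}\big[f(y+hl)-f(y)\big],\qquad l\in\mathbb Z^d,\quad|l|_\infty\le L,
\end{equation}
and let $D^*$ be the adjoint of $D$. We put $q=(Dx,U)$. A bar denotes the state obtained by sampling the flow at $X(t,y_i)$.

Suppose that $q$ is within a small fixed distance of $\bar q$ at every site. Then distances between particles are comparable to distances between their labels. Only labels at most $L$ steps apart interact, with $L$ depending on $\lambda$ but not on $h$. Every point $r$ is within $Ch$ of some particle $i$, because the piecewise linear interpolant of $x$ is homotopic to the identity and hence onto.

For large $\lambda$, all particles within $k+1$ steps of $i$ lie within $r_0/2$ of $r$. They form a slightly perturbed affine image of a cubic block, on which no nonzero polynomial of degree $k$ vanishes. By compactness $\det M(r)$ is bounded below. We take $M_0$ under this bound, so that the first cutoff does not act. The other two do not act either, by Eq.~(\ref{vol}) below, whose proof does not involve them.

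All lengths scale with $h$. Hence $\tau_i$ is a smooth function of $(Dx)_i$, while $G_if$ and $\mathcal R_{ij}f$ are linear in $(Df)_i$, with coefficients that are smooth functions of $(Dx)_i$. We call a quantity \emph{local} if it is a smooth, $h$-independent function of $q$ at a bounded number of nearby sites. Pointwise bounds are understood to include a maximum over such sites.

Take test values $\alpha_j=(\psi_j,\chi_j)$ and put $\psi^{(i)}_j=\psi_j+(\chi_j-\chi_i)v_j$. From (\ref{modes}),
\begin{equation}
\sigma_a\cdot\nabla\langle U,\alpha\rangle=
\begin{cases}-\sqrt{T_i}\,\ell_a(\psi^{(i)})&\text{(viscous)},\\ T_i\,n_a(\chi)&\text{(thermal)},\end{cases}
\qquad
\sigma_a\cdot\nabla S=
\begin{cases}\ell_a(v)/\sqrt{T_i}&\text{(viscous)},\\ T_i\,n_a(1/T)&\text{(thermal)}.\end{cases}\label{noise}
\end{equation}
The first quantity has the form $\sqrt m\,(\Xi D\alpha)_a$, with $\Xi$ local. Without noise, the rate of change of $\langle U,\alpha\rangle$ is
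\begin{equation}
\langle J,D\alpha\rangle=\sum_i\Big[mP_i\sum_j\frac{\partial\tau_i}{\partial x_j}\cdot\psi^{(i)}_j-\sum_{a\text{ at }i}\ell_a(v)\,\ell_a(\psi^{(i)})+T_i^2\sum_{a\text{ at }i}n_a(1/T)\,n_a(\chi)\Big].\label{flux}
\end{equation}
This defines a flux $J=J_0+J_1\cdot(Dv,D(1/T))$, with $J_0$ and $J_1$ local. In particular, the second derivatives of $J$ with respect to $q$ are bounded by $C/h$.

The remaining part of the generator (\ref{gen}) contributes $\varepsilon\sum_a\nabla\cdot[\sigma_a\sqrt m\,(\Xi D\alpha)_a]$. The components of $\sigma_a$ are local quantities divided by $h\sqrt m$. This term therefore equals $(\mu/h)\langle K,D\alpha\rangle$, with $K$ local. The It\^o form of the model is thus
\begin{equation}
dx=v\,dt,\qquad d\langle U,\alpha\rangle=\Big\langle J+\frac\mu hK,\,D\alpha\Big\rangle dt+\sqrt{2\varepsilon m}\sum_a(\Xi D\alpha)_a\,dB_a .\label{ito}
\end{equation}

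\subsection{Consistency}

Consider smooth fields $(X,U)$ close to the flow, with $X$ close in $C^1$. They need not be a solution. We show that, at every site,
\begin{equation}
D^*J=\mathcal N(X,U)+O(h^k),\label{cons}
\end{equation}
where $\partial_tU=\mathcal N(X,U)$ is the Lagrangian form of (\ref{nsf}), with $\rho=1/\det\nabla X$.

Call a family $g(y;h)$ \emph{regular} if it is smooth in $(y,h)$ up to and including $h=0$, and smooth in time and any other parameters. Shifts and smooth functions of regular families are regular. So are their differences, since $D_lg=\int_0^1l\cdot\nabla g(y+\vartheta hl)\,d\vartheta$. All our lattice expressions, evaluated on smooth fields, are therefore regular.

We use the following fact. \emph{If $g$ is regular and $\langle g,\psi\rangle=O(h^k)$ for each smooth $\psi$, then $g/h^k$ is regular.} Indeed, the lattice average of a smooth periodic function differs from its integral by less than any power of $h$. Expanding $g=g_0+hg_1+\dots$, we find in turn that $\int g_n\psi\,dy=0$ for each $n<k$. These coefficients must then vanish.

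The fit reproduces polynomials of degree $k$, and $\sum_j|\phi_j|\le C$. For smooth $f$ this gives $\sum_j\phi_j(r)f(x_j)=f(r)+O(h^{k+1})$. Integration over $r$ yields $\langle\tau,f(X)\rangle=\int f(X)\det\nabla X\,dy+O(h^{k+1})$. By the fact above,
\begin{equation}
\tau=\det\nabla X+h^k\times\text{regular}.\label{vol}
\end{equation}
The pressure and temperature of the particles inherit this accuracy, and so do their differences. We may apply (\ref{vol}) to $X+\vartheta\psi$ and differentiate at $\vartheta=0$. With derivatives taken in $r=X(y)$, we obtain
\begin{equation}
\sum_j\frac{\partial\tau_i}{\partial x_j}\cdot\psi_j=\tau_i\,\nabla\cdot\psi+O(h^k),\qquad G_if=\nabla f+O(h^k),\qquad\mathcal R_{ij}f=O(h^k).\label{acc}
\end{equation}
The last two relations again follow from polynomial reproduction. The gradient of $\psi^{(i)}$ at $x_i$ is $\Gamma=\nabla\psi+u\otimes\nabla\chi$. For smooth $\alpha$, Eq.~(\ref{flux}) therefore becomes
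\begin{equation}
\langle J,D\alpha\rangle=\int\big[(P\mathbf 1-\Pi):\Gamma-\kappa\nabla T\cdot\nabla\chi\big]\,dr+O(h^k).
\end{equation}
The integral is the weak form of $\mathcal N$. Since $D^*J$ is regular, (\ref{cons}) follows, with a remainder of the form $h^k\times$regular. In particular it may be differentiated with respect to parameters.

\subsection{Stability}

Write $Z=(\delta x,\delta U)$ and $\delta q=(D\delta x,\delta U)$. Put $\|Z\|^2=\|\delta x\|^2+\|\delta q\|^2$, and let $|Z|_\infty$ be the largest component of $\delta x$ and $\delta q$ at any site. Linearizing about $\bar q$ and adding sources gives
\begin{equation}
\partial_t\delta x=\delta v,\qquad\partial_t\delta U=D^*\big(J'(\bar q)\,\delta q+f\big)+g.\label{lin}
\end{equation}
We prove two estimates. First, there is a quadratic form $\mathcal E(t,Z)$, comparable to $\|Z\|^2$, such that
\begin{equation}
d\mathcal E/dt\le C\big(\mathcal E+\|f\|^2+\|g\|^2\big).\label{energy}
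\end{equation}
Second, if $Z(0)=0$, then for every $\beta>0$
\begin{equation}
\sup_t|Z|_\infty\le C_\beta\,h^{-\beta}\sup_t\big(|f|_\infty+|g|_\infty\big).\label{max}
\end{equation}

\emph{Triangular form.} Regard $T$ as a function of $(\tau,e)$, so that $T_e>0$. The linearized temperature is $\delta T=T_\tau\,\delta\tau+T_e(\delta E-u\cdot\delta v)$, where $\delta\tau$ is linear in $D\delta x$. We may use $\delta T$ in place of $\delta E$ without changing the norms by more than a constant factor.

In the linearization of (\ref{flux}), the variations of the coefficients multiply bounded quantities such as $D\bar v$ and $D(1/\bar T)$. They contribute fluxes of size $|Z|$. The remaining terms are $-\ell_a(\delta v)\,\ell_a(\psi^{(i)})$ and, up to another flux of size $|Z|$, $-n_a(\delta T)\,n_a(\chi)$. Testing first with $\alpha=(\psi,0)$ and then with $\alpha=T_e(-u\chi,\chi)$, we get
\begin{align}
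\partial_t\delta v+D^*\mathbb A D\delta v&=D^*O(Z,f)+O(g),\label{tri1}\\
\partial_t\delta T+D^*\mathbb B D\delta T&=D^*O(Z,D\delta v,f)+O(Z,D\delta v,D\delta T,f,g).\label{tri2}
\end{align}
Here $O(\cdots)$ is a linear expression in nearby values, with regular coefficients. The regular symmetric matrices $\mathbb A$ and $\mathbb B$ represent the forms $m^{-1}\sum\ell_a^2$ and $T_e\,m^{-1}\sum n_a^2$ at a site.

\emph{Ellipticity.} Freeze $\mathbb A$ at a point $(t,y)$ and at $h=0$. The particles then form the lattice $\nabla X\,\mathbb Z^d$. Evaluate the form on a plane wave $\hat\psi\,e^{il\cdot\xi}$, with $\hat\psi\neq0$ and $\xi\in[-\pi,\pi]^d$.

If the form vanishes, so do all residuals. The wave then agrees with a polynomial of degree $k$ at $k+2$ consecutive sites on each lattice axis. Its difference of order $k+1$ gives $(e^{i\xi_n}-1)^{k+1}=0$ for every $n$, so $\xi=0$. For small $\xi$ the fitted gradient is proportional to $\hat\psi\otimes\xi'+O(|\hat\psi||\xi|^2)$, where $\xi'=(\nabla X)^{-\top}\xi$. For $d\ge2$ one has $|(\hat\psi\otimes\xi')^\circ|^2\ge\frac12|\hat\psi|^2|\xi'|^2$. By compactness the form is at least $c|\xi|^2|\hat\psi|^2$, uniformly in $(t,y,\xi)$. The same argument applies to $\mathbb B$.

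\emph{Energy estimate.} Choose a fixed smooth partition of unity in $(t,y)$, so fine that $\mathbb A$ and $\mathbb B$ are nearly constant on each piece for small $h$. The commutator of $D$ with a member of the partition is bounded. Parseval's identity on each piece then gives G{\aa}rding's inequality
\begin{equation}
\langle\mathbb AD\psi,D\psi\rangle\ge c\|D\psi\|^2-C\|\psi\|^2,
\end{equation}
and likewise for $\mathbb B$. Put $\mathcal S=\|Z\|^2+\|f\|^2+\|g\|^2$. Equations (\ref{tri1}) and (\ref{tri2}) and Young's inequality yield
\begin{equation}
\frac d{dt}\|\delta v\|^2\le-c\|D\delta v\|^2+C\mathcal S,\qquad
\frac d{dt}\big(\|\delta T\|^2+\|\delta x\|^2+\|D\delta x\|^2\big)\le C\|D\delta v\|^2+C\mathcal S .
\end{equation}
Adding a large multiple of the first inequality to the second proves (\ref{energy}).

\emph{Maximum estimate.} For $1<p<\infty$ let $\|\psi\|_{p,\gamma}^p=\int_0^{t_f}e^{-p\gamma t}\,m\sum_i|\psi_i|^p\,dt$. We claim that for large $\gamma$ the solution of $\partial_t\psi+D^*\mathbb AD\psi=D^*f+g$, with $\psi(0)=0$, satisfies
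\begin{equation}
[\psi]\equiv\|D\psi\|_{p,\gamma}+\gamma^{1/2}\|\psi\|_{p,\gamma}\le C\big(\|f\|_{p,\gamma}+\gamma^{-1/2}\|g\|_{p,\gamma}\big),\label{lp}
\end{equation}
with $C$ independent of $\gamma$ and $h$. The same holds for $\mathbb B$.

Consider first frozen coefficients. Let $d_h(\xi)$ be the symbol of $D$, and put $a_h=d_h^*\mathbb Ad_h$. For $|h\xi|_\infty\le3\pi/2$ we have $a_h\ge c|\xi|^2$, and derivatives of $d_h$ of order $n$ are bounded by $C|\xi|^{1-n}$. After multiplication by $e^{-\gamma t}$, the map from $(f,\gamma^{-1/2}g)$ to $(D\psi,\gamma^{1/2}\psi)$ has the multiplier
\begin{equation}
\begin{pmatrix}d_h\\ \gamma^{1/2}\end{pmatrix}(i\Omega+\gamma+a_h)^{-1}\begin{pmatrix}d_h^*&\gamma^{1/2}\end{pmatrix},
\end{equation}
where $\Omega$ is the frequency. We cut it off smoothly between $|h\xi|_\infty=\pi$ and $3\pi/2$.

The inverse matrix is bounded by $C/(|\Omega|+\gamma+|\xi|^2)$. Hence the multiplier is bounded uniformly in $h$ and $\gamma$, and remains so under any product of the operators $\Omega\partial_\Omega$ and $\xi_n\partial_{\xi_n}$. By the Marcinkiewicz theorem and its periodic version, such a multiplier is bounded on $L^p$. Furthermore, the lattice $L^p$ norm of a function is comparable to the $L^p$ norm of its trigonometric interpolant, uniformly in $h$ \cite{Fourier}. This proves (\ref{lp}) for frozen coefficients.

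In general, apply this result to $\pi_n\psi$, where $\pi_n$ runs over a sufficiently fine partition of unity. The error of freezing is a small multiple of $|D(\pi_n\psi)|$ in the flux, and is absorbed on the left. The commutators add $O(\psi)$ to the flux and $O(\psi,D\psi,f)$ to the source. The terms in $\psi$ are absorbed for large $\gamma$, and (\ref{lp}) follows.

Now $\partial_t\delta x=\delta v$ gives $\|Z\|_{p,\gamma}\le C\gamma^{-1/2}([\delta v]+[\delta T])$. Let $F_*$ be the supremum on the right of (\ref{max}). Applying (\ref{lp}) to (\ref{tri1}) and (\ref{tri2}), we find
\begin{equation}
[\delta v]\le C\big(\|Z\|_{p,\gamma}+F_*\big),\qquad
[\delta T]\le C\big([\delta v]+\gamma^{-1/2}[\delta T]+\|Z\|_{p,\gamma}+F_*\big).
\end{equation}
For a large fixed $\gamma$ these imply $\|Z\|_{p,\gamma}\le CF_*$.

Finally let $Z_*=\sup_t|Z|_\infty$, and suppose $Z_*>F_*$, since otherwise there is nothing to prove. Equation (\ref{lin}) gives $|\partial_tZ|_\infty\le Ch^{-2}Z_*$. Some component therefore exceeds $Z_*/2$ in magnitude, at one site, for a time $ch^2$. Hence $Z_*h^{(d+2)/p}\le CF_*$, and a large $p$ gives (\ref{max}).

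\subsection{Convergence to the flow}

We now prove (II). Let $Z$ be the deviation of the particles from the sampled flow, so that $Z(0)=0$. By (\ref{ito}) and (\ref{cons}), it obeys (\ref{lin}) with the noise term of (\ref{ito}) added. The sources are a deterministic $g=O(h^k)$ and
\begin{equation}
f=J(\bar q+\delta q)-J(\bar q)-J'(\bar q)\,\delta q+\frac\mu hK(\bar q+\delta q).\label{rem}
\end{equation}

Set $b=h^{1+\omega/4}$ and $\nu=b/h$, and note that $\mu\le b^2$. Choose a smooth real function that is the identity on $[-b,b]$, is bounded by $2b$, and has slope at most one in magnitude. A hat denotes its application to each component of $\delta x$ and $\delta q$. We define a \emph{truncated system} by replacing $\delta q$ with $\widehat{\delta q}$ in (\ref{rem}) and in $\Xi$. Its coefficients are smooth and globally Lipschitz, and
\begin{equation}
|f|\le\frac Ch\big(|\hat Z|^2+\mu\big)\le\frac{Cb^2}h,\qquad\Big|\frac{\partial f}{\partial\,\delta q}\Big|\le C\nu .\label{fb}
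\end{equation}
Its solution agrees with the true one until $|Z|_\infty$ reaches $b$. From here on, $Z$ denotes the truncated solution.

Following Ref.~\cite{DD}, we split $Z=Y+R$. The part $Y$ solves (\ref{lin}) driven only by the noise term of the truncated system. The part $R$ solves (\ref{lin}) with the sources $f$ and $g$. Both vanish initially. By (\ref{max}) with $\beta=\omega/8$, and since $k\ge2$,
\begin{equation}
|R|_\infty\le Ch^{-\omega/8}\big(b^2/h+h^k\big)\le b/2
\end{equation}
along every path.

To bound $Y$, fix a time $t_1$ and a linear functional $\Lambda$ with $|\Lambda Z|\le\|Z\|$. The response of $\Lambda Z(t_1)$ to a flux $f$ in (\ref{lin}) has the form $\int_0^{t_1}\langle f,D\alpha_\Lambda\rangle\,dt$, with $\alpha_\Lambda$ deterministic. By (\ref{energy}) and duality, $\int\|D\alpha_\Lambda\|^2dt\le C$. Duhamel's formula gives
\begin{equation}
\Lambda Y(t_1)=\sqrt{2\varepsilon m}\sum_a\int_0^{t_1}(\Xi D\alpha_\Lambda)_a\,dB_a .
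\end{equation}
Since $\Xi$ is bounded, this integral has quadratic variation at most $C\varepsilon$. A component of $Y$ at one site is $m^{-1/2}$ times such a functional. The exponential martingale inequality then shows that it exceeds $\vartheta$ in magnitude with probability at most $2e^{-c\vartheta^2/\mu}$. In particular, its second and fourth moments are at most $C\mu$ and $C\mu^2$.

Divide $[0,t_f]$ into intervals of length $ch^2$. The drift of $Y$ is bounded by $Ch^{-2}|Y|_\infty$. For small $c$, the maximum of $|Y|_\infty$ on an interval is thus at most twice the sum of its initial value and the largest noise increment. Each such increment has quadratic variation at most $C\mu$. Summing over sites and intervals,
\begin{equation}
\mathrm{Prob}\Big(\sup_t|Y|_\infty\ge b/2\Big)\le Ch^{-d-2}e^{-cb^2/\mu}\le C_p\,\mu^p\quad\text{for every }p.\label{exc}
\end{equation}
The last step uses $h^{-1}\le\mu^{-1/2}$ and $b^2/\mu\ge\mu^{-\omega/6}$, both of which follow from (\ref{regime}). Outside this exceptional event $|Z|_\infty<b$, so the truncated and true solutions coincide. Together with (\ref{vol}), this proves the pathwise part of (II).

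For the mean square we use $|\hat Z|^2\le C(|Y|^2+b|R|)$ in (\ref{fb}). It gives $\EE\|f\|^2\le C\mu^2/h^2+C\nu^2\EE\|R\|^2$. By (\ref{energy}) and Gronwall's inequality,
\begin{equation}
\EE\|R\|^2\le C\big(h^{2k}+\mu^2/h^2\big),\qquad\EE\|Z\|^2\le C\big(h^{2k}+\mu\big).\label{ms}
\end{equation}
For the true solution, the sum in (\ref{lln}) is bounded along every path, because $H$ is conserved and $(\tau_i,s_i)$ stays in the rectangle. The exceptional event therefore contributes at most $C\mu$, and (\ref{lln}) follows.

\subsection{Hydrodynamic fluctuations}

We turn to (III). It would not suffice to discard $R$, since under (\ref{regime}) the bound (\ref{ms}) can be much larger than $\sqrt\varepsilon$. We show instead that the \emph{response} of the nonlinear system to the noise is close to the linear response.

Let $\Psi(t)$ solve (\ref{adj}), and let $\alpha=(\psi,\chi)$, evaluated at $X(t,y_i)$. The linearization of the observable about the sampled flow is
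\begin{equation}
\Lambda_tZ=\langle\alpha,\delta U\rangle+\big\langle\nabla\Psi\cdot(1,\bar U),\,\delta x\big\rangle .
\end{equation}
At time $t_1$ we write $O=\bar O+\Lambda_{t_1}Z+Q(Z)$, where $Q$ is the Taylor remainder. For the truncated system we define $\tilde O=\bar O+\Lambda_{t_1}Z+Q(\hat Z)$. Then $|Q(\hat Z)|\le C\|Z\|^2$, and the derivative of $\tilde O$ differs from $\Lambda_{t_1}$ by at most $Cb$ in norm.

The variables $O$ and $\tilde O$ agree outside the exceptional event. The first is bounded, and the second has bounded fourth moment. By (\ref{exc}), $\EE|O-\tilde O|^2\le C_p\mu^p$ for every $p$. This is negligible, because $h\ge\mu^{1/2}$ and $\varepsilon\ge\mu^{1+d/2}$. Since $\EE Y=0$, Eq.~(\ref{ms}) now gives (\ref{bias}).

\emph{Linear response.} Let $Z^0$ solve (\ref{lin}) with $Z^0(0)=0$, $g=0$ and an arbitrary flux $f$. Summing by parts, so that all shifts and differences fall on regular families, we obtain
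\begin{equation}
\frac d{dt}\Lambda_tZ^0=\langle f,D\alpha\rangle+\langle A_1,\delta x^0\rangle+\langle A_2,\delta U^0\rangle,
\end{equation}
with $A_1$ and $A_2$ regular.

We claim that $A_1$ and $A_2$ vanish at $h=0$. Evaluate the last two terms on an arbitrary smooth perturbation and let $h\to0$. By (\ref{cons}), differentiated in the direction of the perturbation, the limit is the first variation, at the flow, of the rate of change of $\int\Psi\cdot\WW\,dr$ under (\ref{nsf}). That rate is $\int(\partial_t\Psi\cdot\WW+\nabla\Psi:\FF)\,dr$, and its first variation is zero by (\ref{adj}). Thus $A_1$ and $A_2$ are $O(h)$, and (\ref{energy}) gives
\begin{equation}
\Big|\Lambda_{t_1}Z^0(t_1)-\int_0^{t_1}\langle f,D\alpha\rangle\,dt\Big|\le Ch\Big(\int_0^{t_1}\|f\|^2dt\Big)^{1/2}.\label{resp0}
\end{equation}

\emph{Nonlinear response.} Now let $f$ be any bounded adapted flux. Let $Z^1$ solve the variational equation of the truncated system, along its random path, with the added source $D^*f$ and $Z^1(0)=0$. By (\ref{fb}), the difference $Z^1-Z^0$ solves (\ref{lin}) with a flux bounded by $C\nu|Z^1|$ and with a noise term. The latter has It\^o correction in $\mathcal E$ at most $C\mu h^{-2}\|Z^1\|^2\le C\nu^2\|Z^1\|^2$. It\^o's formula, (\ref{energy}) and Gronwall's inequality yield
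\begin{equation}
\EE\|Z^1(t_1)-Z^0(t_1)\|^2\le C\nu^2\,\EE\int_0^{t_1}\|f\|^2dt .\label{resp1}
\end{equation}

\emph{Martingale representation.} Let $\Phi(t,Z)$ be the expectation of $\tilde O$ given the state $Z$ at time $t$. For fixed $h$ it is a smooth solution of the backward Kolmogorov equation, with bounded gradient. Put $\alpha^*=m^{-1}\partial\Phi/\partial\,\delta U$, evaluated along the path. It\^o's formula gives the Clark-Ocone representation \cite{Nualart}
\begin{equation}
\tilde O-\EE\tilde O=\sqrt{2\varepsilon m}\sum_a\int_0^{t_1}(\Xi D\alpha^*)_a\,dB_a .\label{co}
\end{equation}
The gradient of $\Phi$ is the conditional expectation of $\tilde O'$ composed with the derivative of the stochastic flow. Variation of constants for $Z^1$ and the Markov property therefore give
\begin{equation}
\EE\int_0^{t_1}\langle f,D\alpha^*\rangle\,dt=\EE\big[\tilde O'\,Z^1(t_1)\big].
\end{equation}
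On the right we replace $\tilde O'$ by $\Lambda_{t_1}$, and then use (\ref{resp1}) and (\ref{resp0}). Since $b$ and $h$ are smaller than $\nu$,
\begin{equation}
\Big|\EE\int_0^{t_1}\langle f,D\alpha^*-D\alpha\rangle\,dt\Big|\le C\nu\Big(\EE\int_0^{t_1}\|f\|^2dt\Big)^{1/2}.
\end{equation}
The choice $f=D\alpha^*-D\alpha$ is bounded and adapted. It shows that $\EE\int\|D\alpha^*-D\alpha\|^2dt\le C\nu^2$.

We also have $\Xi=\Xi(\bar q)+O(b)$. By (\ref{co}) and the It\^o isometry, $\varepsilon^{-1/2}(\tilde O-\EE\tilde O)$ is within $C\nu=Ch^{\omega/4}$, in root mean square, of
\begin{equation}
\mathcal G=\sqrt{2m}\sum_a\int_0^{t_1}\big(\Xi(\bar q)D\alpha\big)_a\,dB_a .
\end{equation}
The integrand is deterministic, so the variables $\mathcal G$ for different times and test functions are jointly Gaussian. By (\ref{noise}), the variance of $\mathcal G$ is
\begin{equation}
2\int_0^{t_1}dt\sum_i\Big[T_i\sum_{a\text{ at }i}\ell_a(\psi^{(i)})^2+T_i^2\sum_{a\text{ at }i}n_a(\chi)^2\Big],
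\end{equation}
evaluated on the sampled flow. By (\ref{vol}) and (\ref{acc}) this is (\ref{var}) up to $O(h^k)$, and the covariances follow in the same way. This completes the proof of (III).

\subsection{Relation to SPH and DPD}

Equation (\ref{flux}) is a conservative particle form of the fluxes, as in Ref.~\cite{RR}. There the gradient has an error of order $r_0^2$, the sums must also resolve the weighting function, and the motion of the cells is a further assumption. Here the three sources of error are controlled together, by (\ref{lln}), at fixed $r_0/h$.

The ingredients of the model have precedents. Exact conservation, the second law and the Einstein distribution were obtained in Ref.~\cite{ESO}, for Voronoi particles in Ref.~\cite{Voronoi}, and for smoothed DPD in Ref.~\cite{SDPD}. Angular momentum conservation was added to the latter through a spin variable \cite{MFG}. Moving least squares were brought into SPH by Dilts \cite{Dilts}, and volumes defined as integrals of shape functions appear there and in Ref.~\cite{HSS}. Our friction on the residuals is a dissipative relative of hourglass control \cite{Ganz}. The difficulty of combining conservation with high-order consistency is discussed in Ref.~\cite{ZAH}. The use of linear stability to treat smooth nonlinear solutions goes back to Strang \cite{Strang}. What is new is the combination (\ref{model}) and the statements (II) and (III).

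The convergence of SPH was proved for quadratic pressure laws in Refs.~\cite{Oel,FW}, and through a regularized Euler system in Ref.~\cite{DGP}. Algebraic rates for $P\propto\rho^\gamma$, $\gamma\ge2$, were obtained recently \cite{GSW}. These results require a diverging number of neighbors. The particle limits of Refs.~\cite{GMN,CO} are also barotropic. For the heat-conducting equations, error estimates and convergence to weak solutions are known for deterministic finite volume schemes on fixed meshes \cite{FV}.

As for fluctuations, grid discretizations of the linearized Landau-Lifshitz equations are analyzed in Ref.~\cite{Donev}. Nonlinear fluctuation theorems are available for scalar diffusive equations \cite{scalar}, and there is a solution theory for the incompressible heat-conducting system with spatially correlated noise \cite{Gess}. We know of no earlier result that derives the compressible equations (\ref{ll}), including the energy, from a nonlinear fluid-particle model.

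\section{Final remarks}

We have shown that a single particle dynamics can have the exact conservation laws, the exact equilibrium distribution, any order of accuracy with a bounded number of neighbors, and the correct nonequilibrium fluctuations. In three dimensions, condition (\ref{regime}) asks for slightly more than $N^{2/3}$ molecules per particle. We do not claim that this condition is necessary.

The results concern smooth flows in a periodic box, over a finite time, with particles that start on a deformed lattice. The ratio $\lambda$ must accommodate the deformation accumulated in that time. The constants depend on the flow and on the positivity of $\eta$ and $\kappa$. Time is continuous, and the integrals that define the volumes are taken exactly. Walls, shocks and particles made of a fixed number of molecules are not covered, and neither are the standard SPH and DPD equations themselves.

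\end{document}
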